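\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}

\title{Sharp Thresholds for Well-Separated Clustering\\ via Hierarchies and Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of a metric space is a $\gamma$-cluster if every outside point is, on average, at least $\gamma$ times as far from it as any member is. Daniely, Linial and Saks showed that a partition into $\gamma$-clusters of a given minimum size can be found in polynomial time for $\gamma>3$, and that this is NP-hard for $\gamma=5/2$. They asked whether the gap can be closed. We close it: the problem is solvable in polynomial time for $\gamma\geq 1+\sqrt3$, and it is NP-complete for every rational $\gamma$ between $1$ and $1+\sqrt3$. Above the threshold, clusters may overlap, but each of them is a node of a single tree or a union of two siblings, and this reduces the problem to weighted matching. We also locate the threshold for the second notion studied by these authors, in which each point must be $\gamma$ times closer on average to its own part than to any other. For $\gamma>3$ there is a unique finest clustering of this kind with a given minimum size, and we compute it in polynomial time. For $\gamma<3$ the existence problem is NP-complete. Finally, we answer their question on whether such clusterings are determined by boundedly many representatives per part: one suffices for $\gamma>3$, and logarithmically many can be necessary for every $\gamma<3$.
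\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,d)$ be a metric space with $n$ points. For $x\in X$ and a non-empty set $C\subseteq X$, let $\Delta(x,C)$ be the average distance from $x$ to the points of $C$. \citet{dls} used this quantity to say what it means for $X$ to cluster well, without reference to an objective function. Fix a separation $\gamma>1$ and a minimum size $\alpha\in(0,1]$. A set $C$ is a \emph{$\gamma$-cluster} if
\[
\Delta(y,C)\geq\gamma\,\Delta(x,C)\qquad\text{for all }x\in C,\ y\notin C.
\]
We call a partition of $X$ into $\gamma$-clusters of size at least $\alpha n$ an \emph{$(\alpha,\gamma)$-partition}. There is a companion notion, in which one point is compared with two sets. A partition $C_1,\dots,C_k$ into parts of size at least $\alpha n$ is an \emph{$(\alpha,\gamma)$-clustering} if
\[
\Delta(x,C_j)\geq\gamma\,\Delta(x,C_i)\qquad\text{for all }x\in C_i,\ j\neq i.
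\]
The partition $\{X\}$ satisfies both definitions vacuously, so one looks for \emph{non-trivial} solutions, meaning those with at least two parts.

The thesis of Daniely, Linial and Saks is that clustering is difficult only when it does not matter: data that cluster well can be clustered efficiently. For fixed $\alpha$ and $\gamma$, they find all $(\alpha,\gamma)$-clusterings in polynomial time by sampling. When $\alpha$ is part of the input, there can be many small clusters, and the complexity depends on $\gamma$. They gave a polynomial-time algorithm for $(\alpha,\gamma)$-partitions with $\gamma>3$, proved NP-hardness at $\gamma=5/2$, and asked whether this gap can be closed \citep[Section~4.2, Question~2]{dls}. Their algorithm rests on the fact that, for $\gamma>3$, two $\gamma$-clusters are nested or disjoint. This is false at $\gamma=3$.

This paper contains three results, each described in a subsection below.
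\begin{itemize}
\item The complexity threshold for $(\alpha,\gamma)$-partitions is $1+\sqrt3\approx2.732$. Thus neither of the two known bounds was tight.
\item The complexity threshold for $(\alpha,\gamma)$-clusterings is $3$.
\item The value $3$ is also the threshold for describing $(\alpha,\gamma)$-clusterings by boundedly many representatives per part.
\end{itemize}

\subsection{Partitions into Clusters}

\begin{result}[Theorems~\ref{thm:partition-alg} and~\ref{thm:partition-hard}, Remark~\ref{rem:endpoint}]
If $\gamma\geq1+\sqrt3$, an $(\alpha,\gamma)$-partition with the largest possible number of parts can be computed in polynomial time. For every rational $\gamma\in(1,1+\sqrt3)$, it is NP-complete to decide whether a non-trivial $(\alpha,\gamma)$-partition exists.
\end{result}

The algorithm comes from a trade-off between distance and mass. Let $r(C)$ be the largest value of $\Delta(x,C)$ for $x\in C$. At the distance scale $\frac32r(C)$, each connected component of $C$ carries more than a third of the mass of $C$, so there are at most two components. On the other hand, a $\gamma$-cluster that partly overlaps a $\gamma$-cluster $C$ must cut $C$ along a gap of width at least $\frac12(\gamma-1)^2r(C)$. Once $(\gamma-1)^2>3$, there is therefore only one way to cut $C$. We deduce that every $\gamma$-cluster is a node of a certain tree or a union of two siblings in it. A partition is then found by solving one matching problem at each node. Below the threshold, a cluster can be cut in three ways, and this is enough to encode exact cover.

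\subsection{Clusterings}

The constraints that define an $(\alpha,\gamma)$-clustering involve pairs of parts. So one cannot test a candidate part in isolation, and a dynamic program over a tree does not apply directly. We instead delete, repeatedly, every candidate that lacks a compatible partner at some outside point. The main step is to prove that the surviving candidates form a tree when $\gamma>3$.

\begin{result}[Theorems~\ref{thm:finest} and~\ref{thm:clustering-hard}]
If $\gamma>3$, there is an $(\alpha,\gamma)$-clustering that refines all the others, and it can be computed in polynomial time. For every rational $\gamma\in(1,3)$, it is NP-complete to decide whether a non-trivial $(\alpha,\gamma)$-clustering exists.
\end{result}

In particular, for $\gamma>3$ one can decide in polynomial time whether there is a solution with at least $k$ parts. The solutions with exactly $k$ parts can be listed in time $4^k$ times a polynomial (Corollary~\ref{cor:list}). Polynomial dependence on $k$ is impossible here unless $\mathrm{P}=\mathrm{NP}$ (Proposition~\ref{prop:exact-k}).

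\subsection{Representatives}

\citet[Section~4.2, Question~3]{dls} observed that an $(\alpha,\gamma)$-clustering is the Voronoi partition of suitable sets of $O_\gamma(\log n)$ representatives per part. They asked whether $O_\gamma(1)$ representatives suffice.

\begin{result}[Theorem~\ref{thm:representatives}]
If $\gamma>3$, one representative per part suffices. For every $\gamma\in(1,3)$, there are $(\frac12,\gamma)$-clusterings that need $\Omega_\gamma(\log n)$ representatives.
\end{result}

\subsection{Related Work}

We know of no improvement on either bound of \citet{dls} for $(\alpha,\gamma)$-partitions. For $(\alpha,\gamma)$-clusterings, the same paper proves NP-hardness at $\gamma=5/2$. The closest algorithmic result is due to \citet[Theorem~8]{ahmadi}, in work on individual preference stability. For $\gamma\geq2+\sqrt3$, they find a solution with $k$ parts in time $O(n^2\log n+n\alpha^{-k})$. They omit $x$ from the average over its own part, which makes the condition stronger, so their solutions are among those listed by Corollary~\ref{cor:list}. For very large separation, \citet{mosenzon} use a dynamic program over a spanning tree to find, in polynomial time, a clustering with $k$ parts whose separation is approximately optimal.

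An additive form of the clustering condition is the average attraction property of \citet{bbv}, who also proposed looking for a tree that contains the desired clustering as a pruning. Building a tree and optimizing over it is the standard approach to perturbation-resilient instances of center-based objectives \citep{abs,amm}. See \citet{bendavid} for a critical survey of such clusterability assumptions.

We use two classical algorithmic tools. The first is the weighted matching algorithm of \citet{edmonds}. The second is arc consistency \citep{mackworth}, of which our deletion procedure is an instance. The problems we reduce from (exact cover by $3$-sets, 3SAT, and clique) are NP-complete; see \citet{gj}.

\section{Clusters and Clusterings}\label{sec:defs}

This section fixes the definitions and records the elementary inequalities used later. Our algorithms allow weighted points, so we equip $X$ with a probability measure $\mu$ that gives each point positive mass. All of our lower bounds use the uniform measure.

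\subsection{Average Distances}

For $x\in X$ and non-empty $A,B,C\subseteq X$, put
\[
\Delta(x,C)=\frac1{\mu(C)}\sum_{y\in C}\mu(y)\,d(x,y),\qquad
r(C)=\max_{x\in C}\Delta(x,C),\qquad
d(A,B)=\min_{a\in A,\,b\in B}d(a,b).
\]
The average includes $x$ itself when $x\in C$. We have $r(C)>0$ unless $C$ is a singleton. Averaging the triangle inequality gives
\begin{equation}\label{eq:triangle}
|\Delta(x,C)-\Delta(y,C)|\leq d(x,y)\leq\Delta(x,C)+\Delta(y,C),
\end{equation}
and dropping non-negative terms gives
\begin{equation}\label{eq:mass}
\mu(A)\,\Delta(x,A)\leq\mu(C)\,\Delta(x,C)\qquad\text{if }A\subseteq C.
\end{equation}
Throughout, we write $\beta=\gamma-1$.

\begin{definition}
A non-empty set $C\subseteq X$ is a \textbf{$\gamma$-cluster} if $\Delta(y,C)\geq\gamma\,r(C)$ for all $y\notin C$. An \textbf{$(\alpha,\gamma)$-partition} is a partition of $X$ into $\gamma$-clusters of mass at least $\alpha$.
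\end{definition}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $C\neq X$ is a $\gamma$-cluster, then $d(C,X\setminus C)\geq\beta\,r(C)$.
\item If a set $C$ is the disjoint union of non-empty sets $A$ and $B$, then $\mu(B)\,d(A,B)\leq\mu(C)\,r(C)$. In particular, $d(A,B)\leq2r(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), if $x\in C$ and $y\notin C$, then $d(x,y)\geq\Delta(y,C)-\Delta(x,C)\geq\beta r(C)$. For (2), take $x\in A$. Then $\mu(B)d(A,B)\leq\mu(B)\Delta(x,B)\leq\mu(C)r(C)$ by \eqref{eq:mass}. The last claim follows by letting $B$ be the heavier set.
\end{proof}

\begin{definition}
Disjoint non-empty sets $C,D\subseteq X$ are \textbf{compatible} if $\Delta(x,D)\geq\gamma\Delta(x,C)$ for all $x\in C$, and $\Delta(y,C)\geq\gamma\Delta(y,D)$ for all $y\in D$. An \textbf{$(\alpha,\gamma)$-clustering} is a partition of $X$ into pairwise compatible sets of mass at least $\alpha$.
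\end{definition}

The next estimates are from \citet[Section~2]{dls}. We include the short proof.

\begin{lemma}\label{lem:compatible}
Let $C$ and $D$ be compatible, and let $x\in C$.
\begin{enumerate}
\item For every $y\in D$, we have $d(x,y)\geq\beta\,\Delta(x,C)$.
\item For every $u\in C$, we have $\Delta(x,D)\geq\frac\beta2\,d(x,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a=\Delta(x,C)$ and $b=\Delta(y,D)$. By \eqref{eq:triangle}, we have $d(x,y)\geq\gamma a-b$ and $d(x,y)\geq\gamma b-a$. Adding $\gamma$ times the first inequality to the second gives $(\gamma+1)d(x,y)\geq(\gamma^2-1)a$, which is (1). Part (2) follows from
\[
\gamma\,d(x,u)\leq\gamma\Delta(x,C)+\gamma\Delta(u,C)\leq\Delta(x,D)+\Delta(u,D)\leq2\Delta(x,D)+d(x,u).\qedhere
\]
\end{proof}

In computational statements, the input consists of $d$, $\mu$ and $\alpha$, given by rational numbers. In the hardness results, $\gamma$ is a fixed rational number. In the algorithms, a rational $\gamma$ may be part of the input. Both existence problems are in NP, since the defining inequalities can be checked directly.

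\subsection{Laminar Families}

Two sets \textbf{cross} if they intersect and neither contains the other. A family of non-empty subsets of $X$ is \textbf{laminar} if no two members cross. Such a family has at most $2n-1$ members. If it contains $X$, it is a rooted tree in which the parent of a member is the smallest member that strictly contains it.

For $t\geq0$, the \textbf{$t$-components} of a set $C\subseteq X$ are the connected components of the graph on $C$ that joins points at distance at most $t$. The $t$-components of $X$, for all $t\geq0$, are the \textbf{single-linkage clusters}. They form a laminar family, which can be computed in polynomial time.

\section{Partitions into Clusters}\label{sec:partitions}

We first describe how $\gamma$-clusters can cross when $\gamma>1+\sqrt3$. We then turn this description into an algorithm, and show that the threshold cannot be lowered. The following example explains why matchings must appear.

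\begin{example}
Let $X$ be a connected triangle-free graph on $n\geq3$ vertices, with the path metric and the uniform measure, and let $\frac52<\gamma\leq3$. Every edge $C$ is a $\gamma$-cluster, since $r(C)=\frac12$ and $\Delta(y,C)\geq\frac32$ for $y\notin C$. Conversely, a $\gamma$-cluster $C\neq X$ has $r(C)\leq1/\beta<\frac23$ by Lemma~\ref{lem:basic}, so it is a vertex or an edge. Hence the non-trivial $(\frac2n,\gamma)$-partitions are exactly the perfect matchings.
\end{example}

\subsection{The Structure of Crossing Clusters}

\begin{definition}
The \textbf{pieces} of a non-empty set $C\subseteq X$ are its $\frac32r(C)$-components.
\end{definition}

\begin{lemma}\label{lem:pieces}
Every piece of $C$ has mass greater than $\mu(C)/3$, so $C$ has at most two pieces. If $\gamma>\frac52$ and $C$ is a $\gamma$-cluster, then its pieces are single-linkage clusters.
\end{lemma}

\begin{proof}
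Let $A\neq C$ be a piece. Then $d(A,C\setminus A)>\frac32r(C)>0$, and Lemma~\ref{lem:basic}(2) gives $\mu(C\setminus A)<\frac23\mu(C)$. For the second claim, every point outside $C$ is at distance greater than $\frac32r(C)$ from every point of $C$. This follows from Lemma~\ref{lem:basic}(1) if $r(C)>0$, and is clear otherwise. So the pieces of $C$ are $\frac32r(C)$-components of $X$.
\end{proof}

For the rest of this subsection, assume $\gamma>1+\sqrt3$, that is, $\beta^2>3$.

\begin{lemma}\label{lem:cross}
If the $\gamma$-clusters $C$ and $D$ cross, then $C\cap D$ and $C\setminus D$ are the two pieces of $C$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:basic}(2) to $D$ and Lemma~\ref{lem:basic}(1) to $C$. This gives
\[
2r(D)\geq d(C\cap D,\,D\setminus C)\geq\beta\,r(C).
\]
Now apply Lemma~\ref{lem:basic}(1) to $D$. Since $r(C)>0$, we get
\[
d(C\cap D,\,C\setminus D)\geq\beta\,r(D)\geq\tfrac12\beta^2\,r(C)>\tfrac32r(C).
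\]
So each of the non-empty sets $C\cap D$ and $C\setminus D$ is a union of pieces of $C$. There are at most two pieces by Lemma~\ref{lem:pieces}.
\end{proof}

\begin{definition}
A $\gamma$-cluster is \textbf{crossed} if some $\gamma$-cluster crosses it. The two pieces of a crossed $\gamma$-cluster are its \textbf{halves}. Let $\calT$ consist of all $\gamma$-clusters that are not crossed, together with the halves of all those that are.
\end{definition}

A half need not be a $\gamma$-cluster, so the next statement is not contained in Lemma~\ref{lem:cross}.

\begin{lemma}\label{lem:halves}
No $\gamma$-cluster crosses a member of $\calT$.
\end{lemma}

\begin{proof}
Only halves need to be considered. Let $C$ and $D$ be crossing $\gamma$-clusters, so that the halves of $C$ are $A=C\cap D$ and $B=C\setminus D$. Suppose that a $\gamma$-cluster $E$ crosses $A$ or $B$. Then $E$ meets $C$ and does not contain $C$. If $E$ crossed $C$, then by Lemma~\ref{lem:cross} it would contain one half and be disjoint from the other, and it would cross neither. Hence $E\subsetneq C$, and $E$ meets both $A$ and $B$.

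It follows that $E$ crosses $D$: it meets $A\subseteq D$, it meets $B\subseteq X\setminus D$, and it misses $D\setminus C$. By Lemma~\ref{lem:cross}, both $E\cap D$ and $A$ are pieces of $D$. The first is contained in the second, so they are equal, and $A\subseteq E$.

Choose $x\in E\cap B$ and $y\in C\setminus E$. By \eqref{eq:mass} and Lemma~\ref{lem:pieces},
\[
\mu(E)\,r(E)\geq\mu(A)\,\Delta(x,A)>\tfrac13\mu(C)\cdot\tfrac32r(C)=\tfrac12\mu(C)\,r(C).
\]
Since $y$ lies inside $C$ and outside the $\gamma$-cluster $E$, we obtain
\[
\mu(C)\,r(C)\geq\mu(E)\,\Delta(y,E)\geq\gamma\,\mu(E)\,r(E)>\tfrac\gamma2\,\mu(C)\,r(C).
\]
This contradicts $\gamma>2$.
\end{proof}

\begin{theorem}\label{thm:structure}
Let $\gamma>1+\sqrt3$. The family $\calT$ is laminar, and it contains $X$ and all singletons. Every $\gamma$-cluster is a member of $\calT$ or a union of two members with the same parent.
\end{theorem}

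\begin{proof}
The set $X$ and the singletons are $\gamma$-clusters, and no set crosses them. Let $H$ be a half of a $\gamma$-cluster $C$, and let $D$ be a $\gamma$-cluster that crosses $C$. We claim that
\begin{equation}\label{eq:claim}
\text{if $L\in\calT$ meets $H$ and $L\not\subseteq H$, then $C\subseteq L$.}
\end{equation}
By Lemma~\ref{lem:halves}, $L$ does not cross $C$, so the only alternative is $L\subseteq C$. In that case $L$ meets both $C\cap D$ and $C\setminus D$, and it misses $D\setminus C$. So $L$ crosses $D$, contrary to Lemma~\ref{lem:halves}. This proves the claim.

By \eqref{eq:claim}, no member of $\calT$ crosses a half. The other members of $\calT$ are $\gamma$-clusters that are not crossed, so $\calT$ is laminar. Also by \eqref{eq:claim}, a member of $\calT$ that strictly contains one half of $C$ strictly contains the other. So the two halves have the same parent.
\end{proof}

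\subsection{Computation of Partitions by Matching}

We solve a more general optimization problem. We use the fact that, in polynomial time, one can find a minimum-cost perfect matching in a graph with rational edge costs, or determine that there is no perfect matching \citep{edmonds}.

\begin{theorem}\label{thm:partition-alg}
Let $\gamma>1+\sqrt3$, and let $c$ be a polynomial-time computable function from subsets of $X$ to $\mathbb{Q}\cup\{\infty\}$. A partition of $X$ into $\gamma$-clusters $C_1,\dots,C_k$ that minimizes $\sum_ic(C_i)$, with $k$ unrestricted, can be computed in polynomial time. In particular, so can an $(\alpha,\gamma)$-partition with the largest number of parts.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pieces}, every $\gamma$-cluster is a union of at most two single-linkage clusters. We test these $O(n^2)$ sets to list all $\gamma$-clusters. By comparing them in pairs, we find the crossed ones and construct $\calT$.

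For $L\in\calT$, let $F(L)$ be the least cost of a partition of $L$ into $\gamma$-clusters of $X$. We compute $F$ from the leaves to the root. If $L$ is a singleton, then $F(L)=c(L)$. Otherwise the children of $L$ partition $L$, because $\calT$ contains all singletons. Let $G_L$ be the graph on these children in which $A$ and $B$ are adjacent if $A\cup B$ is a $\gamma$-cluster.

By Theorem~\ref{thm:structure}, a $\gamma$-cluster $C\subsetneq L$ is contained in a child of $L$ or is the union of two children. Thus a partition of $L$ into at least two $\gamma$-clusters consists of a matching $M$ in $G_L$ together with a partition of each unmatched child. Conversely, any such choice gives a partition of $L$. So $F(L)$ is the smaller of $c(L)$, if $L$ is a $\gamma$-cluster, and
\begin{equation}\label{eq:matching}
\min_{M}\ \Big(\sum_{\{A,B\}\in M}c(A\cup B)\ +\sum_{A\text{ unmatched by }M}F(A)\Big).
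\end{equation}
To evaluate \eqref{eq:matching}, take two copies of $G_L$. Give the edge $\{A,B\}$ cost $c(A\cup B)$ in the first copy and cost $0$ in the second. Join the two copies of each vertex $A$ by an edge of cost $F(A)$, and delete all edges of infinite cost. A perfect matching of this graph restricts to a matching $M$ in the first copy, and its cost is the expression in \eqref{eq:matching}. Every $M$ of finite cost arises in this way, by using $M$ in both copies.

So $O(n)$ matching computations give $F(X)$ and an optimal partition. For the last statement, let $c(C)=-1$ if $\mu(C)\geq\alpha$, and let $c(C)=\infty$ otherwise.
\end{proof}

\begin{remark}\label{rem:endpoint}
The algorithm also works for $\gamma=1+\sqrt3$. On a rational input, the finitely many ratios $\Delta(y,C)/r(C)$ with $r(C)>0$ are rational. So the $(1+\sqrt3)$-clusters coincide with the $\gamma'$-clusters for some $\gamma'>1+\sqrt3$, and Theorem~\ref{thm:structure} applies to them. The algorithm uses $\gamma$ only in comparisons with rational numbers, and these can be made exactly.
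\end{remark}

\subsection{Hardness Below the Threshold}

The following proposition handles small values of $\gamma$ for both problems. The case $\gamma=\frac52$ is due to \citet{dls}, and the proof is in Appendix~\ref{app:partitions}.

\begin{proposition}\label{prop:small}
Let $\gamma\in(1,\frac52]$ be rational. Deciding whether there is a non-trivial $(\alpha,\gamma)$-partition is NP-complete, and so is deciding whether there is a non-trivial $(\alpha,\gamma)$-clustering.
\end{proposition}

\begin{theorem}\label{thm:partition-hard}
For every rational $\gamma\in(1,1+\sqrt3)$, it is NP-complete to decide whether there is a non-trivial $(\alpha,\gamma)$-partition.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:small}, we may assume $\frac32<\beta<\sqrt3$. Fix a rational number $s$ so close to $\sqrt3/2$ that
\[
\frac56<s<1\qquad\text{and}\qquad\frac\beta2\leq s\leq\frac3{2\beta}.
\]
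We reduce from exact cover by $3$-sets. Let $\calS$ be a family of $3$-element subsets of a non-empty set $U$, and assume that every element lies in some member of $\calS$. Let
\[
X=U\sqcup\{(S,u):u\in S\in\calS\},\qquad\alpha=2/|X|.
\]
Call $T_S=\{(S,u):u\in S\}$ a \emph{triangle}, and call $\{u,(S,u)\}$ a \emph{link}. Two distinct points are at distance $s$ if they lie in the same triangle, at distance $1$ if they form a link, and at distance $1+s$ otherwise. This is a metric. Indeed, for distinct $x,y,z$, we have $d(x,y)+d(y,z)\geq1+s$ unless both terms equal $s$, and in that case $d(x,z)=s$.

\emph{Links and triangles are $\gamma$-clusters.} If $C$ is a link, then $r(C)=\frac12$. An outside point $y$ is at distance $1+s$ from at least one point of $C$, so $\Delta(y,C)\geq\frac12(1+2s)\geq\gamma r(C)$. If $C$ is a triangle, then $r(C)=\frac23s$. An outside point $y$ is at distance $1+s$ from at least two points of $C$, and at distance at least $1$ from the third. So $\Delta(y,C)\geq1+\frac23s\geq\gamma r(C)$.

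\emph{There is no other $\gamma$-cluster $C\neq X$ with $m=|C|\geq2$.} Such a cluster satisfies
\begin{equation}\label{eq:radius}
r(C)\leq(1+s)/\gamma<\tfrac45.
\end{equation}
The first inequality excludes a pair at distance $1+s$. A pair at distance $s$ is excluded because the third point $y$ of its triangle has $\Delta(y,C)=2r(C)$. So assume that $m\geq3$ and that $C$ is not a triangle. If $m=3$, some point of $C$ is at distance at least $1$ from the other two, so $r(C)\geq\frac23$. If $m\geq4$, then
\[
r(C)\geq\frac{2s+m-3}{m}\geq\frac{2s+1}4>\frac23.
\]
In both cases, Lemma~\ref{lem:basic}(1) gives $d(C,X\setminus C)>1$. So $C$ contains every link and every triangle that it meets. It therefore contains $T_S\cup S$ for some $S\in\calS$. Then $m\geq6$, and any $u\in S$ has $\Delta(u,C)\geq(m-1)/m\geq\frac56$. This contradicts \eqref{eq:radius}.

Thus the non-trivial $(\alpha,\gamma)$-partitions are exactly the partitions into links and triangles. In such a partition, for each $S$, either $T_S$ is a part or all three links that meet $T_S$ are parts. The sets $S$ of the second kind cover each element of $U$ exactly once. Conversely, an exact cover gives such a partition.
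\end{proof}

\section{Clusterings}\label{sec:clusterings}

We turn to $(\alpha,\gamma)$-clusterings. We introduce a relaxation that can be computed by deleting candidates, and prove that for $\gamma>3$ it yields the finest clustering.

\subsection{Supported Families}

\begin{definition}
A family $\calF$ of non-empty subsets of $X$ is \textbf{supported} if, for every $C\in\calF$ and every $y\notin C$, there is $D\in\calF$ that contains $y$ and is compatible with $C$.
\end{definition}

Every $(\alpha,\gamma)$-clustering is a supported family, and a union of supported families is supported. So there is a largest supported family whose members all have mass at least $\alpha$. We denote it by $\calF_\alpha$. It contains $X$ and every part of every $(\alpha,\gamma)$-clustering.

\begin{lemma}\label{lem:compute}
If $\gamma>3$, then $\calF_\alpha$ can be computed in polynomial time.
\end{lemma}

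\begin{proof}
Let $C\in\calF_\alpha$, and choose $u\in C$ with $\Delta(u,C)=r(C)$. By \eqref{eq:triangle}, every $x\in C$ has $d(u,x)\leq2r(C)$. Every $y\notin C$ lies in a set compatible with $C$, so $d(u,y)>2r(C)$. This follows from Lemma~\ref{lem:compatible}(1) if $r(C)>0$, and is clear otherwise. Hence $C$ is a closed ball.

Let $\calG$ be the family of closed balls of mass at least $\alpha$. It has at most $n^2$ members. While there are $C\in\calG$ and $y\notin C$ such that no member of $\calG$ containing $y$ is compatible with $C$, delete $C$ from $\calG$. Each deletion preserves the inclusion $\calF_\alpha\subseteq\calG$. When the process stops, $\calG$ is supported, so $\calG=\calF_\alpha$.
\end{proof}

\begin{theorem}\label{thm:laminar}
If $\gamma>3$, then every supported family is laminar.
\end{theorem}

\begin{proof}
Suppose that $\calF$ is supported and not laminar. Among all triples $(C,D,x)$ in which $C,D\in\calF$ cross and $x\in C\cap D$, choose one that maximizes $M=\Delta(x,D)$. Since crossing is symmetric, we have
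\begin{equation}\label{eq:max}
\Delta(z,A)\leq M\quad\text{and}\quad\Delta(z,B)\leq M\qquad\text{whenever $A,B\in\calF$ cross and $z\in A\cap B$.}
\end{equation}
Put $e_C=\max_{z\in C}d(x,z)$ and $e_D=\max_{z\in D}d(x,z)$. The numbers $M$, $e_C$ and $e_D$ are positive, as neither $C$ nor $D$ is a singleton.

Choose $u\in C\setminus D$, and choose $D'\in\calF$ that contains $u$ and is compatible with $D$. By Lemma~\ref{lem:compatible}(1), we have $d(x,u)\geq\beta M>2M$. So $\Delta(u,C)\geq d(x,u)-\Delta(x,C)>M$. By \eqref{eq:max}, the sets $C$ and $D'$ do not cross. They share $u$, and $x\in C\setminus D'$, so $D'\subseteq C$. Using compatibility and Lemma~\ref{lem:compatible}(2), we conclude that
\begin{equation}\label{eq:ecc}
e_C\geq\Delta(x,D')\geq\max\big(\gamma M,\ \tfrac\beta2e_D\big)>\max(3M,\ e_D).
\end{equation}

Next, choose $v\in D\setminus C$, and choose $C'\in\calF$ that contains $v$ and is compatible with $C$. By Lemma~\ref{lem:compatible}(2) and \eqref{eq:ecc},
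\begin{equation}\label{eq:far}
\Delta(x,C')\geq\tfrac\beta2e_C>\max(3M,\ e_D).
\end{equation}
Since $\Delta(x,C')>e_D$, the set $C'$ is not contained in $D$. Also $v\in C'\cap D$ and $x\in D\setminus C'$. So $C'$ and $D$ cross, and \eqref{eq:triangle} and \eqref{eq:max} give
\[
\Delta(x,C')\leq d(x,v)+\Delta(v,C')\leq\Delta(x,D)+\Delta(v,D)+\Delta(v,C')\leq3M.
\]
This contradicts \eqref{eq:far}.
\end{proof}

\subsection{The Finest Clustering}

\begin{theorem}\label{thm:finest}
Let $\gamma>3$. The minimal members of $\calF_\alpha$ form an $(\alpha,\gamma)$-clustering. It refines every $(\alpha,\gamma)$-clustering, and it can be computed in polynomial time.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:laminar}, each $x\in X$ lies in a smallest member $E(x)$ of $\calF_\alpha$. We first check that $E(x)$ is a minimal member. If $C\in\calF_\alpha$ and $C\subsetneq E(x)$, then $x\notin C$. So some $D\in\calF_\alpha$ contains $x$ and is disjoint from $C$. This is impossible, since $D\supseteq E(x)\supseteq C$. Hence the minimal members partition $X$, and every member of $\calF_\alpha$ is a union of minimal members. In particular, this partition refines every $(\alpha,\gamma)$-clustering. It can be computed by Lemma~\ref{lem:compute}.

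It remains to prove that distinct minimal members $E$ and $E'$ are compatible. Let $x\in E$, and choose $C\in\calF_\alpha$ that contains $x$ and is compatible with $E'$. Then $E\subseteq C$ and $\Delta(x,E')\geq\gamma\Delta(x,C)$. By symmetry, it suffices to show that $\Delta(x,C)\geq\Delta(x,E)$.

For each $y\in C\setminus E$, choose $D_y\in\calF_\alpha$ that contains $y$ and is compatible with $E$. The set $D_y$ meets $C$ and is disjoint from $E$, so laminarity gives $D_y\subseteq C\setminus E$. The maximal sets among the $D_y$ therefore partition $C\setminus E$. Each satisfies $\Delta(x,D_y)\geq\gamma\Delta(x,E)$. So $\Delta(x,C)$ is a weighted average of numbers that are all at least $\Delta(x,E)$.
\end{proof}

\begin{corollary}\label{cor:list}
Let $\gamma>3$. All $(\alpha,\gamma)$-clusterings with exactly $k$ parts can be listed in time $4^k$ times a polynomial in the input size.
\end{corollary}

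\begin{proof}
In the tree $\calF_\alpha$, each non-minimal member is partitioned by its children, of which there are at least two. A partition of $X$ into $k$ members is obtained by a depth-first traversal that, at each visited node, either keeps the node as a part or visits all its children. At most $2k-1$ nodes are visited, so the partition is determined by a string of $2k-1$ bits. We try all such strings and test the resulting partitions.
\end{proof}

Prescribing the number of parts exactly makes the problem hard, however large $\gamma$ is. The following is proved in Appendix~\ref{app:clusterings}.

\begin{proposition}\label{prop:exact-k}
For every rational $\gamma>3$, it is NP-complete to decide, with $k$ part of the input, whether there is an $(\alpha,\gamma)$-clustering with exactly $k$ parts.
\end{proposition}

\subsection{Hardness Below the Threshold}

For $\gamma<3$, compatibility can forbid a chosen pair of edges from appearing together in a perfect matching. This is why the threshold for clusterings is larger than the one for partitions.

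\begin{theorem}\label{thm:clustering-hard}
For every rational $\gamma\in(1,3)$, it is NP-complete to decide whether there is a non-trivial $(\alpha,\gamma)$-clustering.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:small}, we may assume $\frac52<\gamma<3$. Put $\ell=3/\gamma$ and $\theta=\gamma/2$, so that $1<\ell<\theta<\frac32$. We reduce from 3SAT, assuming that no clause contains both a literal and its negation.

For each clause, build a \emph{gadget}: a graph made of two vertices $a,b$ and three internally disjoint paths
\[
a-p_i-q_i-q_i'-p_i'-b\qquad(i=1,2,3).
\]
The edge $q_iq_i'$ is a \emph{literal edge}, labeled by the $i$th literal of the clause. The other edges are \emph{ordinary}. A gadget is triangle-free, and its ordinary edges form two components with seven vertices each.

Let $X$ be the set of vertices of all gadgets, and let $\alpha=2/|X|$. The ends of an ordinary edge are at distance $1$, and the ends of a literal edge are at distance $\ell$. If two literal edges have complementary labels, each end of one is at distance $\theta$ from each end of the other. All other distances between distinct points are $2$. This is a metric, because all non-zero distances lie in $[1,2]$.

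Suppose that the formula has a satisfying assignment. In each gadget, choose an index $i$ whose literal is true. Take the edges $ap_i$, $q_iq_i'$ and $p_i'b$, together with $p_jq_j$ and $q_j'p_j'$ for $j\neq i$. These edges partition $X$. Let $C\neq D$ be two of them, and let $x\in C$. Then $\gamma\Delta(x,C)$ equals $\theta$ if $C$ is ordinary, and equals $\frac32$ if $C$ is a literal edge.
\begin{itemize}
\item If $D$ is in the same gadget as $C$, then $x$ is adjacent to at most one end of $D$. So $\Delta(x,D)\geq\frac32$.
\item If $D$ is in another gadget, then each end of $D$ is at distance $\theta$ or $2$ from $x$. So $\Delta(x,D)\geq\theta$, and $\Delta(x,D)\geq\frac32$ unless both distances equal $\theta$. If both equal $\theta$, then $D$ is a literal edge, and $x$ lies on a literal edge with the complementary label. That label is false, so $C$ is ordinary.
\end{itemize}
In all cases $\Delta(x,D)\geq\gamma\Delta(x,C)$, so we have a non-trivial $(\alpha,\gamma)$-clustering.

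Conversely, consider a non-trivial $(\alpha,\gamma)$-clustering. For a part $C$ and a point $x\in C$,
\[
1-\frac1{|C|}\leq\Delta(x,C)\leq\frac2\gamma<\frac45,
\]
so $|C|\leq4$. If $|C|\geq3$, then Lemma~\ref{lem:compatible}(1) gives $d(C,X\setminus C)\geq\frac23\beta>1$. Then $C$ contains one of the seven-vertex components, which is impossible. So every part is a pair.

Let $\{x,x'\}$ be a part, and choose $y$ with $d(x,y)=1$. If $y\neq x'$, then the part $D$ containing $y$ satisfies $\frac\gamma2d(x,x')\leq\Delta(x,D)\leq\frac32$. Thus $d(x,x')\leq\ell$ whether or not $y=x'$, and $\{x,x'\}$ is an edge of a gadget. Since the components formed by ordinary edges have odd size, each gadget has a literal edge that is a part. Two literal edges with complementary labels are not compatible, because $\theta<\frac32$. So the labels of the literal edges that are parts can all be made true, and this satisfies the formula.
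\end{proof}

\section{Representatives}\label{sec:representatives}

Let $C_1,\dots,C_k$ be a partition of $X$. Non-empty multisets $R_i$ of points of $C_i$ \textbf{represent} the partition if each $x\in C_i$ is strictly closer to $R_i$ than to every other $R_j$. \citet{dls} measure the distance to $R_i$ by the average distance to its elements. The following theorem holds for this choice, and also for the minimum distance.

\begin{theorem}\label{thm:representatives}
If $\gamma>3$, every $(\alpha,\gamma)$-clustering is represented by one point per part. If $1<\gamma<3$, there is $c>0$ such that, for infinitely many $n$, some $n$-point space has a $(\frac12,\gamma)$-clustering that cannot be represented with at most $c\log_2n$ distinct points per part.
\end{theorem}

\begin{proof}
Let $\gamma>3$, and let $z_i$ minimize $\Delta(\cdot,C_i)$ on $C_i$. For $x\in C_i$ and $j\neq i$, we have $d(x,z_i)\leq2\Delta(x,C_i)<d(x,z_j)$. The first inequality follows from \eqref{eq:triangle}. The second follows from Lemma~\ref{lem:compatible}(1) if $\Delta(x,C_i)>0$, and is clear otherwise.

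Now let $\gamma<3$. Choose $g$ with $\max(2,\gamma)<g<3$, and choose an integer $K\geq3$ with $g-4/K\geq\gamma(1+4/K)$. For an integer $t\geq1$, let $V$ be the set of pairs $(i,S)$ in which $i\in\{1,\dots,Kt\}$ and $S$ is a $2t$-element subset of $\{1,\dots,Kt\}$. Call $(i,S)$ and $(j,T)$ \emph{related} if $j\in S$ or $i\in T$. Each element of $V$ is related to at most a fraction $4/K$ of $V$.

Let $X$ be the union of two disjoint copies $C_1,C_2$ of $V$. Distinct points in the same copy are at distance $2$ if related, and at distance $1$ otherwise. Points in different copies are at distance $g-1$ if related, and at distance $g$ otherwise. This is a metric: non-zero distances within a copy lie in $[1,2]$, while distances between the copies are at least $1$ and differ from each other by at most $1$. Each point has average distance at most $1+4/K$ to its own copy and at least $g-4/K$ to the other. So $\{C_1,C_2\}$ is a $(\frac12,\gamma)$-clustering.

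Suppose that $R_1$ and $R_2$ each have at most $t$ distinct points. Choose a $2t$-element set $S$ that contains the first coordinates of all these points, and choose $i\notin S$. The point $(i,S)$ of $C_1$ is not in $R_1$, and it is related to every representative. It is at distance $2$ from all of $R_1$ and at distance $g-1<2$ from all of $R_2$. So $R_1,R_2$ do not represent the clustering. Finally, $n=2Kt\binom{Kt}{2t}\leq2^{2Kt}$, so we may take $c=1/(2K)$.
\end{proof}

\section{Conclusions}

For partitions into clusters, tractability extends beyond the range in which the clusters form a hierarchy, and it ends at $1+\sqrt3$. For clusterings, it ends at $3$. Some questions remain.

Our results do not determine the complexity of finding an $(\alpha,\gamma)$-clustering at the single value $\gamma=3$. At that value, parts of different clusterings can cross, but the reduction in Theorem~\ref{thm:clustering-hard} no longer distinguishes literal edges from ordinary ones.

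Our hard instances are general metric spaces, and the thresholds may be lower for Euclidean data. One can also relax the goal: given that a solution with separation $\gamma$ exists, for which $\gamma'<\gamma$ can a solution with separation $\gamma'$ be found efficiently?

\appendix

\section{Missing Details}

\subsection{Details from Section~\ref{sec:partitions}}\label{app:partitions}

The proof of Proposition~\ref{prop:small} extends the use of isolated triangles by \citet{dls} to larger cliques. Call a graph \textbf{$m$-admissible} if it is connected, it has more than $m$ vertices, every vertex lies in an $m$-clique, and every vertex outside an $m$-clique has at most one neighbor in that clique. The next lemma is proved by local replacement, in the manner of the reduction to partition into triangles in \citet{gj}.

\begin{lemma}\label{lem:cliques}
For each fixed $m\geq3$, it is NP-hard to decide whether the vertex set of an $m$-admissible graph can be partitioned into $m$-cliques.
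\end{lemma}

\begin{proof}
Exact cover by $m$-sets is NP-hard. For $m>3$, start from an instance with $3$-sets on $3q$ elements, add $q$ disjoint groups of $m-3$ new elements, and take all unions of an old set with a group. We may also assume that the set system is connected. To arrange this, add new elements $z_1,\dots,z_m$, the set $\{z_1,\dots,z_m\}$, and the set $\{u,z_1,\dots,z_{m-1}\}$ for each old element $u$. An exact cover must use the first of these sets to cover $z_m$, and then it cannot use the others.

Let $(U,\calS)$ be such an instance. For each pair $u\in S\in\calS$, create an $m\times m$ array of new vertices, and call its top left entry $(S,u)$. The vertices of our graph are the elements of $U$ and the entries of the arrays. Its edges are those needed to make each of the following \emph{blocks} a clique:
\begin{itemize}
\item each column of each array;
\item each row of each array, where in the first row $(S,u)$ is replaced by $u$;
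\item each set $T_S=\{(S,u):u\in S\}$.
\end{itemize}
The graph is connected, and every vertex lies in a block. Two distinct blocks share at most one vertex. The blocks that meet a given column are pairwise disjoint, and so are those that meet a given $T_S$. Hence three distinct, pairwise intersecting blocks must be first rows through a common element of $U$. It follows that every triangle of the graph lies in a block. So a vertex with two neighbors in a block belongs to that block. Therefore the $m$-cliques are exactly the blocks, and the graph is $m$-admissible.

Consider a partition into blocks. Each array entry other than the top left one lies in exactly two blocks, its row and its column, and exactly one of them is used. Since $K_{m,m}$ with one edge removed is connected, each array uses all its rows and no column, or all its columns and no row. The vertex $(S,u)$ lies only in $T_S$ and in the first column of its array. So, if $T_S$ is used, all arrays of $S$ use rows, and they cover the elements of $S$. If $T_S$ is not used, all arrays of $S$ use columns, and they cover no element of $U$. Thus partitions into blocks correspond to exact covers.
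\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Choose $m\geq3$ such that $\lambda=\gamma-\frac1{m-1}$ lies in $(1,2]$. If $\gamma>\frac32$, take $m=3$, and otherwise take $m$ large. Let $X$ be the vertex set of an $m$-admissible graph. Put adjacent vertices at distance $1$ and other distinct vertices at distance $\lambda$, and let $\alpha=m/|X|$. By Lemma~\ref{lem:cliques}, it suffices to show that, for both problems, the non-trivial solutions are exactly the partitions into $m$-cliques.

If $C$ is an $m$-clique, $x\in C$ and $y\notin C$, then
\[
\Delta(x,C)=\frac{m-1}m,\qquad\Delta(y,C)\geq\frac{1+(m-1)\lambda}m=\gamma\,\frac{m-1}m.
\]
So a partition into $m$-cliques is a solution of both problems.

Let $C$ be a part of a non-trivial $(\alpha,\gamma)$-partition, and let $p=|C|\geq m$. By connectivity, some $y\notin C$ has a neighbor in $C$. Then
\[
\gamma\,\frac{p-1}p\leq\gamma\,r(C)\leq\Delta(y,C)\leq\frac{1+(p-1)\lambda}p.
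\]
This gives $\gamma\leq\lambda+\frac1{p-1}$, so $p=m$ and equality holds throughout. Hence $C$ is a clique.

Finally, consider a non-trivial $(\alpha,\gamma)$-clustering, and let $C$ be a largest part, of size $p$. By connectivity, some $x\in C$ has a neighbor in another part $D$. For any such $x$,
\[
\gamma\,\frac{p-1}p\leq\gamma\,\Delta(x,C)\leq\Delta(x,D)\leq\lambda-\frac{\lambda-1}{|D|}\leq\frac{1+(p-1)\lambda}p.
\]
Again $p=m$ and equality holds. So all parts have size $m$, and the argument applies to each of them. Thus a vertex with a neighbor outside its part is adjacent to the rest of its part. The same holds for a vertex with no such neighbor, because its degree is at least $m-1$.
\end{proof}

\subsection{Details from Section~\ref{sec:clusterings}}\label{app:clusterings}

\begin{proof}[Proof of Proposition~\ref{prop:exact-k}]
We reduce from deciding whether a graph $(V,E)$ has a clique of size $t$. We may assume $2\leq t\leq|V|$ and $\binom t2\leq|E|$. Put $b=|E|+1$.

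The space $X$ is a disjoint union of \emph{groups}. For $v\in V$, the group $B_v$ has $b+1$ points at mutual distance $\frac12$, one of which is marked and called $p_v$. For $e\in E$, the group $A_e$ has two points at distance $2$. If $v\in e$, then $p_v$ is at distance $\gamma-\frac14$ from both points of $A_e$. All other distances between groups are $\gamma+\frac14$. This is a metric, since distances between groups exceed $2$ and differ by at most $\frac12$, while non-zero distances within a group lie in $[\frac12,2]$ and are all equal. Let $n=|X|$, $\alpha=1/n$ and $k=n-bt-\binom t2$. Note that $k\geq|V|+|E|\geq2$.

Consider a non-trivial $(\alpha,\gamma)$-clustering. Every part $C$ satisfies $\gamma r(C)\leq\gamma+\frac14$. If $C$ met two groups, Lemma~\ref{lem:basic}(2) would give $r(C)\geq\frac12(\gamma-\frac14)$, which is too large since $\gamma>3$. If $C\subsetneq B_v$ had at least two points, then $\Delta(x,C)\geq\frac14$ for $x\in C$, and Lemma~\ref{lem:compatible}(1) would give $\frac12\geq\beta/4$, which is false. So each group is either a single part or is split into singletons.

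We determine which partitions of this form are clusterings. A point in a singleton part satisfies its constraints trivially. A point in an unsplit group $B_v$ satisfies them because $\gamma/2\leq\gamma-\frac14$. A point $x$ in an unsplit group $A_e$ has $\Delta(x,A_e)=1$. For another part $D$, the inequality $\Delta(x,D)\geq\gamma$ fails exactly when $D=\{p_v\}$ with $v\in e$. So the only requirement is that, if $A_e$ is unsplit, then $B_v$ is unsplit for both ends $v$ of $e$.

If $i$ vertex groups and $j$ edge groups are unsplit, there are $n-bi-j$ parts. Since $j$ and $\binom t2$ are both less than $b$, this number equals $k$ exactly when $i=t$ and $j=\binom t2$. Such a choice exists if and only if the graph has a clique of size $t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ahmadi et~al.(2022)]{ahmadi}
S.~Ahmadi, P.~Awasthi, S.~Khuller, M.~Kleindessner, J.~Morgenstern, P.~Sukprasert, and A.~Vakilian.
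Individual preference stability for clustering.
In \emph{International Conference on Machine Learning}, 2022. arXiv:2207.03600.

\bibitem[Angelidakis et~al.(2017)]{amm}
H.~Angelidakis, K.~Makarychev, and Y.~Makarychev.
Algorithms for stable and perturbation-resilient problems.
In \emph{ACM Symposium on Theory of Computing}, 2017.

\bibitem[Awasthi et~al.(2012)]{abs}
P.~Awasthi, A.~Blum, and O.~Sheffet.
Center-based clustering under perturbation stability.
\emph{Information Processing Letters}, 112:49--54, 2012.

\bibitem[Balcan et~al.(2008)]{bbv}
M.-F.~Balcan, A.~Blum, and S.~Vempala.
A discriminative framework for clustering via similarity functions.
In \emph{ACM Symposium on Theory of Computing}, 2008.

\bibitem[Ben-David(2015)]{bendavid}
S.~Ben-David.
Computational feasibility of clustering under clusterability assumptions.
arXiv:1501.00437, 2015.

\bibitem[Daniely et~al.(2012)]{dls}
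A.~Daniely, N.~Linial, and M.~Saks.
Clustering is difficult only when it does not matter.
arXiv:1205.4891, 2012.

\bibitem[Edmonds(1965)]{edmonds}
J.~Edmonds.
Maximum matching and a polyhedron with $0,1$-vertices.
\emph{Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

\bibitem[Garey and Johnson(1979)]{gj}
M.~R.~Garey and D.~S.~Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H.~Freeman, 1979.

\bibitem[Mackworth(1977)]{mackworth}
A.~K.~Mackworth.
Consistency in networks of relations.
\emph{Artificial Intelligence}, 8:99--118, 1977.

\bibitem[Mosenzon and Vakilian(2024)]{mosenzon}
R.~Mosenzon and A.~Vakilian.
Scalable algorithms for individual preference stable clustering.
arXiv:2403.10365, 2024.

\end{thebibliography}

\end{document}
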